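\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Curvature varifolds as limits of closed immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Riemannian manifold of dimension $n$, let $2\le m<n$ and let $1\le p<2$. We prove that every compactly supported curvature $m$-varifold in $M$ with symmetric second fundamental form in $L^p$, rectifiable or not, is a strong limit of weighted closed, connected, smooth immersions. This is false for $p\ge2$. As a consequence we determine, for $p<2$, the compact sets near which area is bounded by the $L^p$ curvature energy. No closed manifold has this property. In particular, there is no metric for which the exponent $2$ in the area bound of Bangert and Kuwert can be lowered.
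\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth Riemannian manifold of dimension $n$ without boundary, and let $2\le m<n$. For an open set $U\subset M$ we write $\mathbf S^m(U)$ for the class of smooth immersions $\Sigma\to U$ of nonempty closed $m$-manifolds. Given $1\le p<\infty$, we ask whether there is a constant $C$ such that
\begin{equation}\label{eq:bound}
|\Sigma|\le C\int_\Sigma|A|^p\,d\mathcal H^m\qquad\text{for all }\Sigma\in\mathbf S^m(U),
\end{equation}
where $|\Sigma|$ is the area and $A$ is the second fundamental form in $M$.

In a bounded subset of $\R^n$ the bound holds for every $p$, by the first variation formula for the position vector. In the round sphere it fails for every $p$, because of the equators. For surfaces and $p=2$, Bangert and Kuwert \cite{BK25} proved that \eqref{eq:bound} holds in every closed manifold which contains no complete, totally geodesic immersed surface. Our first result shows that below the exponent $2$ no assumption on a closed manifold can give such a bound.

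\begin{theorem}\label{thm:closed}
Let $M$ be closed and connected, and let $2\le m<n$. There are connected $\Sigma_j\in\mathbf S^m(M)$ such that
\[
\lim_{j\to\infty}\frac1{|\Sigma_j|}\int_{\Sigma_j}|A|^p\,d\mathcal H^m=0\qquad\text{for every }p\in[1,2).
\]
Moreover, the tangent planes of $\Sigma_j$ become uniformly distributed in the Grassmann bundle $G_m(M)$.
\end{theorem}

Three remarks are in order. First, a generic metric has no totally geodesic submanifold of dimension $m$, not even locally \cite{MW19,LP22}. For such a metric and $m=2$, Theorem \ref{thm:closed}, \cite{BK25} and H\"older's inequality show that \eqref{eq:bound} holds in $M$ if and only if $p\ge2$. Second, the failure is not an effect of scaling: for a sphere of small radius $s$ the quotient above is of order $s^{-p}$. Third, we do not control the topology of $\Sigma_j$. If $n>2m$, the $\Sigma_j$ can be taken embedded by general position.

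We recall the work closest to ours. White \cite{Whi09} obtained linear isoperimetric inequalities by dividing a sequence of submanifolds by their areas and passing to a limit varifold. Mondino \cite{Mon14} used this argument with Hutchinson's curvature varifolds \cite{Hut86}. He proved mass bounds in compact sets which carry no nonzero varifold with vanishing curvature, where non-rectifiable varifolds have to be admitted. Kuwert and M\"uller \cite{KM22} treated immersions with orthogonal boundary. Kuwert and Zhang \cite{KZ26} treated immersions with a given oriented boundary: they estimate the quotient of energy and area from below by its infimum over curvature varifolds, and then classify the varifolds with zero curvature. In the works \cite{Mon14,KM22,KZ26} the varifolds provide a sufficient condition for an area bound. The converse depends on which curvature varifolds are limits of immersions. For integral varifolds and $p>m$, approximation was studied by Ambrosio, Gobbino and Pallara \cite{AGP98}, who found a curvature varifold that is not locally a union of $W^{2,p}$ graphs. We know of no earlier density theorem for the full class of curvature varifolds.

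Our starting point is the idea of \cite{KZ26}. After division by the area, \eqref{eq:bound} becomes a question about measures on the Grassmann bundle which satisfy a linear identity, and it is decided by the solutions with $A=0$. We run this argument backwards and construct immersions from an arbitrary solution of the identity. By a \emph{curvature varifold} we mean a pair $(V,A)$ which satisfies Hutchinson's identity, where $V\ne0$ is a compactly supported measure on $G_m(M)$ and $A(x,P)$ is a symmetric bilinear form on $P$ with normal values. See Definition \ref{def:cv}. The main result is the following.

\begin{theorem}\label{thm:approx}
Let $1\le p<2$, let $(V,A)$ be a curvature varifold with $A\in L^p(V)$, and let $U\subset M$ be a connected open set containing $\spt\|V\|$. Then there are connected $\Sigma_j\in\mathbf S^m(U)$ and numbers $w_j>0$ such that
\begin{equation}\label{eq:strong}
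\lim_{j\to\infty}w_j\int_{\Sigma_j}\Psi(x,T\Sigma_j,A_{\Sigma_j})\,d\mathcal H^m=\int\Psi(x,P,A(x,P))\,dV(x,P)
\end{equation}
for every continuous function $\Psi$ with $|\Psi(x,P,A)|\le C(1+|A|^p)$.
\end{theorem}

Thus for $p<2$ the bound \eqref{eq:bound} extends from immersions to curvature varifolds with the same constant. The range of exponents is optimal for all $m$ and $n$: Proposition \ref{prop:sharp} gives a curvature varifold in $\R^n$ with bounded $A$ for which the conclusion fails whenever $p\ge2$. The weights are needed because $V$ may be non-rectifiable. We do not decide whether a fixed weight suffices when $V$ is integral.

It follows that for $p<2$ Mondino's condition is also necessary.

\begin{theorem}\label{thm:criterion}
Let $K\subset M$ be compact and let $1\le p<2$. Then \eqref{eq:bound} holds in some open neighborhood $U$ of $K$ if and only if there is no curvature varifold $(V,0)$ with $\spt\|V\|\subset K$.
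\end{theorem}

The exponent $2$ arises as follows. After regularizing $V$, we associate to it a measure on curved simplices of size $r$. As in \cite{KZ26}, we record the boundary of a piece together with its tangent planes. The curvature identity says precisely that the boundary measures on the two sides of a facet agree to first order in $r$. We can therefore glue all facets, with small bending, except for a fraction of order almost $r^2$. We then double the resulting complex along its free facets and around its skeleton of codimension two. A free facet creates curvature of size $r^{-1}$, so the cost per unit area is roughly $r^{2-p}$. The skeleton causes no loss, since the power $-p$ of the distance to it is integrable.

Assembling closed objects from a measure on pieces with matching boundary distributions is a known device, used for instance by Burago and Ivanov \cite{BI04} and by Kahn and Markovic \cite{KM12}. That singularities of codimension two are affordable when $p<2$ is familiar from Bethuel's work on Sobolev maps \cite{Bet91}.

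\medskip
\noindent{\em Outline.} Section \ref{sec:prelim} fixes the notion of convergence and a triangulation. In Section \ref{sec:jets} we lift curvature varifolds to a space of jets and regularize them. The simplices are glued in Section \ref{sec:glue}, and the complex is closed up in Section \ref{sec:close}. Section \ref{sec:approx} contains the proof of Theorem \ref{thm:approx} and the example for $p\ge2$. Theorems \ref{thm:closed} and \ref{thm:criterion} are deduced in Section \ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

By Nash's theorem we regard $M$ as a submanifold of some $\R^N$. We denote its second fundamental form by $\mathrm{II}$, and the normal projection from a tubular neighborhood onto $M$ by $\Pi$. Planes $P\in G(m,N)$ are identified with orthogonal projections. For a measure $V$ on $G_m(M)$, we write $\|V\|$ for its projection to $M$. Unless stated otherwise, $p\in[1,2)$ is fixed.

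\subsection{Convergence of measures}

Let $\mathcal K$ be a compact subset of a Euclidean space and let $E$ be a Euclidean space. We consider nonzero finite measures on $\mathcal K\times E$ with finite $p$-th moment. We write $\lambda_j\xrightarrow{p}\lambda$ if $\int\Psi\,d\lambda_j\to\int\Psi\,d\lambda$ for all continuous $\Psi$ with $|\Psi(u,q)|\le C(1+|q|^p)$. This is equivalent to convergence of the total masses together with convergence of the normalized measures in the $p$-Wasserstein distance, see \cite[Lemma 5.1.7 and Proposition 7.1.5]{AGS08}. We note three immediate consequences.

\begin{lemma}\label{lem:conv}
\begin{enumerate}[\rm(a)]
\item The convergence $\xrightarrow{p}$ is induced by a metric.
\item If $f_j,f_j'$ are maps into $\mathcal K\times E$ with $(f_j)_\#\pi_j\xrightarrow{p}\lambda$ and $\int|f_j-f_j'|^p\,d\pi_j\to0$, then $(f_j')_\#\pi_j\xrightarrow{p}\lambda$.
\item A limit is unchanged if one adds or removes nonnegative measures $\lambda_j'$ which satisfy $\int(1+|q|^p)\,d\lambda_j'\to0$.
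\end{enumerate}
\end{lemma}

\subsection{A triangulated torus}

We fix a triangulation of $\T^m=\R^m/\mathbb Z^m$ by small Euclidean simplices. The letter $\sigma$ stands for an $m$-simplex and $\tau$ for a \emph{facet}, that is, an $(m-1)$-simplex. The $(m-2)$-skeleton is denoted by $S$. When working with one simplex, or with two simplices sharing a facet, we lift them to $\R^m$. Let $s_\tau$ be a signed distance from the hyperplane of $\tau$.

\begin{lemma}\label{lem:wedges}
There is a smooth function $\ell:\T^m\setminus S\to(0,1]$ with
\begin{equation}\label{eq:ell}
|D^j\ell|\le C_j\ell^{1-j}\quad(j\ge1),\qquad\int_{\T^m}\ell^{-p}\,dt<\infty,
\end{equation}
which is comparable to $\dist(\cdot,S)$ and has the following properties. The sets
\[
W_\tau=\{t\in\T^m\setminus S:\dist(t,\tau)<\ell(t)\}
\]
are pairwise disjoint. If $\tau=\sigma\cap\sigma'$, then $W_\tau\subset\sigma\cup\sigma'$ and $\dist(\cdot,\tau)=|s_\tau|$ on $W_\tau$.
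\end{lemma}

\begin{proof}
Let $\ell$ be a small multiple of the regularized distance from $S$ \cite[Chapter VI, Theorem 2]{Ste70}. The integral in \eqref{eq:ell} is finite because $S$ has codimension two and $p<2$. For distinct facets one has $\dist(t,S)\le C(\dist(t,\tau)+\dist(t,\tau'))$, so the sets $W_\tau$ are disjoint if the multiple is small. Consequently a shortest segment from $t\in W_\tau$ to $\tau$ meets no other facet. This gives the remaining assertions.
\end{proof}

On $W_\tau$ we put $\vartheta_\tau=s_\tau/\ell\in(-1,1)$. Then $|D^j\vartheta_\tau|\le C_j\ell^{-j}$, and $|\vartheta_\tau|\to1$ at the boundary of $W_\tau$ in $\T^m\setminus S$.

\section{Curvature varifolds as measures on jets}\label{sec:jets}

\subsection{The curvature identity}

Let $(x,P)\in G_m(M)$ and let $A:P\times P\to T_xM\cap P^\perp$ be symmetric and bilinear. Put $B=A+\mathrm{II}_x|_{P\times P}$ and $B_vw=B(v,Pw)$ for $v\in P$, $w\in\R^N$. For a smooth map $\phi:\R^N\times G(m,N)\to\R^N$ we define
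\begin{equation}\label{eq:DA}
\mathcal D_A\phi(x,P)=\sum_{k=1}^m\big\langle D\phi(x,P)[e_k,B_{e_k}+B_{e_k}^T],e_k\big\rangle+\langle\tr B,\phi(x,P)\rangle,
\end{equation}
where $e_1,\dots,e_m$ is an orthonormal basis of $P$. On an immersed submanifold, $B_v+B_v^T$ is the derivative of the tangent plane in the direction $v$. Hence $\int_\Sigma\mathcal D_A\phi\,d\mathcal H^m=0$ for closed $\Sigma$, by the divergence theorem. The following is the definition of \cite{Hut86}, without rectifiability as in \cite{Mon14,KM22,KZ26}.

\begin{definition}\label{def:cv}
A \emph{curvature varifold} is a nonzero, compactly supported Radon measure $V$ on $G_m(M)$, together with a $V$-integrable field of symmetric bilinear maps $A(x,P):P\times P\to T_xM\cap P^\perp$, such that
\begin{equation}\label{eq:cv}
\int\mathcal D_A\phi\,dV=0\qquad\text{for all smooth }\phi.
\end{equation}
\end{definition}

We include the symmetry of $A$ in the definition, since \eqref{eq:strong} forces it.

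Extending $A$ by zero on $P^\perp$, we regard it as an element of a fixed Euclidean space. We write $[V,A]$ for the image of $V$ under $(x,P)\mapsto(x,P,A(x,P))$. For an immersion $F:\Sigma\to M$ we write $[\Sigma]$ or $[F]$ for the image of the area measure under the map which assigns position, tangent plane and second fundamental form. For immersions in a fixed compact set, \eqref{eq:strong} says that $w_j[\Sigma_j]\xrightarrow{p}[V,A]$.

\subsection{The lift}

Let $(V,A)$ and $U$ be as in Theorem \ref{thm:approx}. Shrinking $U$, we may assume that $\overline U$ is compact. We fix an open set $U'$ with $\spt\|V\|\subset U'\Subset U$.

Let $\mathcal X=\R^N\times\R^{N\times m}$, with points $u=(x,L)$, and let $L_1,\dots,L_m$ denote the columns of $L$. Let $\mathcal Y$ be the space of symmetric bilinear maps $\R^m\times\R^m\to\R^N$. The set
\[
\mathcal F=\{(x,L):x\in\overline{U'},\ L:\R^m\to T_xM\text{ isometric}\}
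\]
has a compact neighborhood $\mathcal O\subset\mathcal X$ on which $\Pi(x)\in U$ and $|D\Pi(x)Lv|\ge|v|/2$ for all $v$.

For $(u,q)\in\mathcal O\times\mathcal Y$, the map $t\mapsto\Pi(x+Lt+\frac12q(t,t))$ is an immersion at $t=0$. Let $J(u)$ be its Jacobian there, and let $\mathfrak g(u,q)$ consist of its position, tangent plane and second fundamental form in $M$. For a measure $\lambda$ on $\mathcal O\times\mathcal Y$ we put
\[
\mathcal G(\lambda)=\mathfrak g_\#(J\lambda).
\]
The maps $J$ and $\mathfrak g$ are continuous, and $\mathfrak g$ grows at most linearly in $q$. Therefore $\mathcal G$ is continuous for $\xrightarrow{p}$. Given a measure $\mu$ on $\mathcal O$ and $Q\in L^p(\mu;\mathcal Y)$, we write $[\mu,Q]=(\mathrm{id},Q)_\#\mu$.

\begin{lemma}\label{lem:lift}
There are a measure $\mu$ on $\mathcal F$ and $Q\in L^p(\mu;\mathcal Y)$ such that $\mathcal G([\mu,Q])=[V,A]$ and
\begin{equation}\label{eq:kinetic}
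\int\Big(L_i\cdot\nabla_x\varphi+\sum_{j=1}^mQ_{ij}\cdot\nabla_{L_j}\varphi\Big)\,d\mu=0\qquad\text{for all }\varphi\in C^\infty(\mathcal X),\ 1\le i\le m.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm{St}(P)$ be the set of linear isometries $\R^m\to P$, with its invariant probability measure $dL$. Put
\[
\int\varphi\,d\mu=\int\!\!\int_{\mathrm{St}(P)}\varphi(x,L)\,dL\,dV(x,P),\qquad Q_{ij}(x,L)=B(x,LL^T)(L_i,L_j).
\]
On $\mathcal F$ we have $J=1$, and $D^2\Pi(x)(L_i,L_j)$ is normal to $M$. Hence $\mathfrak g(u,Q(u))=(x,P,A(x,P))$ with $P=LL^T$, which is the first assertion.

Given $\varphi$ and $i$, define the smooth map
\[
\phi(x,P)=\int_{\mathrm{St}(P)}\varphi(x,L)L_i\,dL.
\]
It takes values in $P$, so $\langle\tr B,\phi\rangle=0$. For $v\in P$ let $R_s=\exp(s(B_v-B_v^T))$. This rotation maps $\mathrm{St}(P)$ onto $\mathrm{St}(R_sPR_s^T)$ and preserves the invariant measures. At $s=0$ the derivative of $R_sPR_s^T$ is $B_v+B_v^T$, and that of $R_sL$ is $B_vL$. Therefore
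\[
D\phi[v,B_v+B_v^T]=\int_{\mathrm{St}(P)}\Big(D\varphi[v,B_vL]\,L_i+\varphi\,B(v,L_i)\Big)\,dL.
\]
We insert $v=e_k$, take the inner product with $e_k$ and sum over $k$. The last term is normal to $P$ and drops out. Since $\sum_k\langle L_i,e_k\rangle e_k=L_i$, we obtain
\[
\mathcal D_A\phi=\int_{\mathrm{St}(P)}D\varphi[L_i,B_{L_i}L]\,dL.
\]
Thus \eqref{eq:kinetic} follows from \eqref{eq:cv}.
\end{proof}

\subsection{Regularization}

\begin{definition}
A \emph{regular pair} consists of smooth maps $\rho:\mathcal X\to[0,\infty)$, $\rho\not\equiv0$, and $\beta:\mathcal X\to\mathcal Y$, supported in the interior of $\mathcal O$, such that
\begin{gather}
L_i\cdot\nabla_x\rho+\sum_{j=1}^m\dv_{L_j}\beta_{ij}=0\qquad(1\le i\le m),\label{eq:reg1}\\
|\beta|\le C\rho,\qquad|D^j\rho|+|D^j\beta|\le C_{j,\theta}\,\rho^{1-\theta}\qquad(j\ge0,\ 0<\theta<1).\label{eq:reg2}
\end{gather}
We write $\lambda_{\rho,\beta}=[\rho\,du,\beta/\rho]$.
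\end{definition}

\begin{lemma}\label{lem:reg}
The measure $[\mu,Q]$ of Lemma \ref{lem:lift} is a limit for $\xrightarrow{p}$ of measures $\lambda_{\rho,\beta}$ given by regular pairs.
\end{lemma}

\begin{proof}
Let $k=k_\varepsilon$ be the standard mollifier on $\mathcal X$, equal to $c_\varepsilon\exp(-1/(\varepsilon^2-|u|^2))$ for $|u|<\varepsilon$. We denote its argument by $(y,Z)$ and put
\begin{equation}\label{eq:mollify}
\rho'=k*\mu,\qquad\beta'_{ij}=k*(Q_{ij}\mu)-\delta_{ij}\,(yk)*\mu.
\end{equation}
Testing \eqref{eq:kinetic} with translates of $k$ gives
\[
L_i\cdot\nabla_x\rho'+\sum_j\dv_{L_j}\big(k*(Q_{ij}\mu)\big)=(Z_i\cdot\nabla_yk)*\mu.
\]
As $k$ is radial, we have $Z_i\cdot\nabla_yk=y\cdot\nabla_{Z_i}k=\dv_{Z_i}(yk)$. So $(\rho',\beta')$ satisfies \eqref{eq:reg1}.

Let $Q_\varepsilon=k*(Q\mu)/\rho'$, so that $|\beta'/\rho'-Q_\varepsilon|\le C\varepsilon$ on $\{\rho'>0\}$. We claim that
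\[
\iint|Q_\varepsilon(u)-Q(u')|^p\,k(u-u')\,du\,d\mu(u')\to0\qquad\text{as }\varepsilon\to0.
\]
This is clear for continuous $Q$. By Jensen's inequality the integral is always at most $2^p\int|Q|^p\,d\mu$, and $Q_\varepsilon$ is linear in $Q$, so the claim follows by density. Lemma \ref{lem:conv}(b) now gives $[\rho'du,\beta'/\rho']\xrightarrow{p}[\mu,Q]$.

It remains to arrange \eqref{eq:reg2}. Fix a small $\varepsilon$. Every plane in $\spt V$ is tangent to a small embedded sphere in $U'$. Choose finitely many such spheres so that their lift $\mu_0$, constructed as in Lemma \ref{lem:lift}, satisfies $\dist(u,\spt\mu_0)<\varepsilon$ for all $u\in\spt\mu$. Define $(\rho'',\beta'')$ from this lift by \eqref{eq:mollify}, using $k_{2\varepsilon}$. This pair satisfies \eqref{eq:reg1}. It also satisfies \eqref{eq:reg2}. Indeed, the spheres have bounded curvature, all derivatives of $k_{2\varepsilon}$ and $yk_{2\varepsilon}$ are bounded by $C_{j,\theta}k_{2\varepsilon}^{1-\theta}$, and $k_{2\varepsilon}^{1-\theta}*\mu_0\le C(\rho'')^{1-\theta}$ by H\"older's inequality.

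For $\varepsilon'>0$ put $(\rho,\beta)=(\rho',\beta')+\varepsilon'(\rho'',\beta'')$. The function $\rho''$ is positive on the compact set $\spt\rho'$, so \eqref{eq:reg2} holds there. Off this set only the second summand is present. Hence $(\rho,\beta)$ is regular. By convexity and homogeneity,
\[
|\beta|^p\rho^{1-p}\le|\beta'|^p(\rho')^{1-p}+\varepsilon'|\beta''|^p(\rho'')^{1-p}.
\]
Dominated convergence gives $\lambda_{\rho,\beta}\xrightarrow{p}[\rho'du,\beta'/\rho']$ as $\varepsilon'\to0$. We conclude with Lemma \ref{lem:conv}(a).
\end{proof}

\section{Gluing of quadratic simplices}\label{sec:glue}

In this section and the next we fix a regular pair $(\rho,\beta)$, and $r>0$ is a small parameter. Constants $C$ may depend on all data fixed so far, but not on $r$ or on choices made after $r$. We write $f\lesssim g$ if $f\le C_\theta r^{-\theta}g$ for every $\theta>0$. Put
\[
\eta=r^{1-p/2},\qquad Q=\frac{\beta}{\rho+r},\qquad Y_b(x,L)=\big(Lb,\,Q(x,L)(b,\cdot)\big)\quad(b\in\R^m).
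\]
Thus $Y_b$ is a vector field on $\mathcal X$ which depends linearly on $b$, and $\eta\ge r^{1/2}$.

Each derivative of $Q$ is a sum of products of factors $D^j\beta/(\rho+r)$ and $D^j\rho/(\rho+r)$. Hence \eqref{eq:reg2} gives
\begin{equation}\label{eq:Q}
|Q|\le C,\qquad|D^jQ|\lesssim1\quad(j\ge1).
\end{equation}
Since $\rho Q-\beta=-rQ$, equation \eqref{eq:reg1} gives
\begin{equation}\label{eq:div}
|\dv(\rho Y_b)|\lesssim r|b|.
\end{equation}

\subsection{Measures on simplices}

A polynomial $g:\sigma\to\R^N$ of degree at most two is determined by its \emph{data}, namely by the values $g(v)$ at the vertices and the vectors $r^{-2}D^2g(e,e)$ for the edges $e=v-v'$. The data can be prescribed freely. The restriction of $g$ to a facet depends only on the data belonging to that facet.

For $u=(x,L)\in\mathcal X$ and $c\in\sigma$ put
\[
f_{u,c}(t)=x+rL(t-c)+\tfrac12r^2Q(u)(t-c,t-c).
\]
Let $\omega=(\omega_e)$ be a family of vectors in $\R^N$ indexed by the unoriented edges of the triangulation. Let $\gamma$ be a probability measure on such families which has a smooth density and is supported in the unit ball. With $m_e$ the midpoint of $e$, define the polynomial $g=g_{\sigma,c}(u,\omega)$ by the data
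\begin{equation}\label{eq:data}
g(v)=f_{u,c}(v),\qquad r^{-2}D^2g(e,e)=Q\big(u+rY_{m_e-c}(u)\big)(e,e)+\eta\,\omega_e.
\end{equation}
By \eqref{eq:Q} and $\eta\ge r^{1/2}$,
\begin{equation}\label{eq:close}
\|g_{\sigma,c}(u,\omega)-f_{u,c}\|_{C^2(\sigma)}\le C\eta r^2\qquad\text{for }u\in\spt\rho,\ \omega\in\spt\gamma.
\end{equation}
Let $\Gamma_{\sigma,c}$ be the image of $\rho\,du\otimes\gamma$ under $g_{\sigma,c}$. The key estimate says that this measure hardly depends on the base point.

\begin{lemma}\label{lem:TV}
For all $c,c'\in\sigma$, the total variation satisfies $\|\Gamma_{\sigma,c}-\Gamma_{\sigma,c'}\|_{TV}\lesssim r^2/\eta$.
\end{lemma}

\begin{proof}
Let $b=c'-c$. All $C^1$ norms below are taken on a fixed ball in $\mathcal X$ which contains a neighborhood of $\spt\rho$. For a map $h:\sigma\to\R^N$, let $I(h)=(x',L')\in\mathcal X$ be determined by
\[
x'+rL'(v-c')=h(v)\qquad\text{for all vertices }v\text{ of }\sigma.
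\]
The map $I$ is linear and $|I(h)|\le Cr^{-1}\max_v|h(v)|$. Put $E(u)=I(f_{u,c})$ and $E'(u)=I(f_{u,c'})$. By \eqref{eq:Q} we have $\|E'-\mathrm{id}\|_{C^2(\mathcal X)}\lesssim r$. For small $r$, therefore, $E'$ is a diffeomorphism of $\mathcal X$ whose inverse has uniformly bounded first and second derivatives.

Let
\[
\Theta(u)=\big(x+rLb+\tfrac12r^2Q(u)(b,b),\ L+rQ(u)(b,\cdot)\big).
\]
Since $Q$ is symmetric, expanding $f_{u,c}$ at $c'$ gives
\[
f_{u,c}(t)=f_{\Theta(u),c'}(t)+\tfrac12r^2\big(Q(u)-Q(\Theta(u))\big)(t-c',t-c').
\]
As $\|Q-Q\circ\Theta\|_{C^1}\lesssim r$, it follows that $\|E-E'\circ\Theta\|_{C^1}\lesssim r^2$. Hence the map $T=(E')^{-1}\circ E$ satisfies
\begin{equation}\label{eq:T}
\|T-\mathrm{id}-rY_b\|_{C^1}\lesssim r^2.
\end{equation}
In particular, $T$ maps the fixed ball diffeomorphically onto a set containing $\spt\rho$. Taylor expansion and \eqref{eq:div} yield
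\begin{equation}\label{eq:TV1}
\|T_\#(\rho\,du)-\rho\,du\|_{TV}=\int|(\rho\circ T)\det DT-\rho|\,du\lesssim r\int|\dv(\rho Y_b)|\,du+r^2\lesssim r^2.
\end{equation}

By the definition of $T$, the maps $f_{u,c}$ and $f_{T(u),c'}$ agree at the vertices. Moreover, \eqref{eq:T} and the identity $Y_b+Y_{m_e-c'}=Y_{m_e-c}$ give
\[
\big|u+rY_{m_e-c}(u)-T(u)-rY_{m_e-c'}(T(u))\big|\lesssim r^2.
\]
Comparing with \eqref{eq:data}, we find
\[
g_{\sigma,c}(u,\omega)=g_{\sigma,c'}\big(T(u),\omega+\omega_0(u)\big)\qquad\text{with }|\omega_0(u)|\lesssim r^2/\eta.
\]
Translation by $\omega_0(u)$ changes $\gamma$ by at most $C|\omega_0(u)|$ in total variation. Together with \eqref{eq:TV1} this proves the lemma.
\end{proof}

\subsection{The complex}

A \emph{cell} is a pair $(\sigma,g)$, where $g:\sigma\to\R^N$ is a polynomial of degree at most two. A \emph{complex} is a finite family of cells, with repetitions allowed, together with a partial matching, for each facet $\tau=\sigma\cap\sigma'$, between the cells over $\sigma$ and those over $\sigma'$. Matched cells are said to be \emph{glued} along $\tau$. A facet of a cell along which it is not glued is called \emph{free}. We use the scaled jet
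\[
j_rg=\big((g,r^{-1}Dg),\,r^{-2}D^2g\big)\in\mathcal X\times\mathcal Y.
\]

\begin{proposition}\label{prop:complex}
For every small $r$ there are a complex and a number $a>0$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For each cell $(\sigma,g)$ there is $u\in\spt\rho$ such that $|j_rg-(u,Q(u))|\le C\eta$ on $\sigma$.
\item If $(\sigma,g)$ and $(\sigma',g')$ are glued along $\tau$, then $g=g'$ on $\tau$ and $\|g-g'\|_{C^2(\sigma\cup\sigma')}\le C\eta r^2$.
\item The number $n_{\rm free}$ of free facets satisfies $a\,n_{\rm free}\lesssim r^2/\eta$.
\item As $r\to0$, we have $a\sum_{(\sigma,g)}(j_rg)_\#(dt\llcorner\sigma)\xrightarrow{p}\lambda_{\rho,\beta}$, where the sum runs over all cells.
\end{enumerate}
\end{proposition}

\begin{proof}
We round each coordinate of the data \eqref{eq:data} down to a multiple of $r^3$, and keep the notation $g_{\sigma,c}$ and $\Gamma_{\sigma,c}$ for the rounded objects. Rounding changes a polynomial by at most $Cr^3$ in $C^2$, so \eqref{eq:close} remains true. Lemma \ref{lem:TV} remains true as well, since taking images does not increase total variation. The measures $\Gamma_{\sigma,c}$ now have finite support, and each has mass $\int\rho\,du$.

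Let $\Gamma_\sigma$ be the measure whose base point is the barycenter of $\sigma$. For each $g$ in its support we take $\lfloor\Gamma_\sigma(g)/a\rfloor$ copies of the cell $(\sigma,g)$, where $a$ will be chosen small depending on $r$. Property (1) follows from \eqref{eq:close}.

Let $\tau=\sigma\cap\sigma'$ be a facet and choose $c\in\tau$. Let $\pi$ be the image of $\rho\,du\otimes\gamma$ under $(g_{\sigma,c},g_{\sigma',c})$. Its marginals are $\Gamma_{\sigma,c}$ and $\Gamma_{\sigma',c}$. The two polynomials of a pair in $\spt\pi$ have the same data on $\tau$, and by \eqref{eq:close} both are close to the same polynomial $f_{u,c}$. So every such pair satisfies (2). On $\spt\pi$ define
\[
\pi'(g,g')=\pi(g,g')\min\Big\{1,\frac{\Gamma_\sigma(g)}{\Gamma_{\sigma,c}(g)}\Big\}\min\Big\{1,\frac{\Gamma_{\sigma'}(g')}{\Gamma_{\sigma',c}(g')}\Big\}.
\]
The marginals of $\pi'$ are at most $\Gamma_\sigma$ and $\Gamma_{\sigma'}$. The mass of $\pi-\pi'$ is at most
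\[
\epsilon_\tau:=\|\Gamma_{\sigma,c}-\Gamma_\sigma\|_{TV}+\|\Gamma_{\sigma',c}-\Gamma_{\sigma'}\|_{TV}\lesssim r^2/\eta.
\]
For each $(g,g')$ we glue $\lfloor\pi'(g,g')/a\rfloor$ copies of $(\sigma,g)$ to as many copies of $(\sigma',g')$. By the bound on the marginals, this can be done without using a cell twice at $\tau$. The number of free facets over $\tau$ is at most $2\epsilon_\tau/a+2\,\#\spt\pi$. This gives (3) when $a$ is small.

Finally, for small $a$ the measure in (4) differs by at most $r$ in total variation from
\[
\sum_\sigma\int(j_rg)_\#(dt\llcorner\sigma)\,d\Gamma_\sigma(g),
\]
and both measures have uniformly bounded support. The volumes of the simplices add up to one. By \eqref{eq:close} and Lemma \ref{lem:conv}(b), it therefore suffices to show that $[\rho\,du,Q]\xrightarrow{p}\lambda_{\rho,\beta}$. This holds because $Q\to\beta/\rho$ pointwise and boundedly on $\{\rho>0\}$.
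\end{proof}

\section{From complexes to closed immersions}\label{sec:close}

\subsection{Doubling}

The next lemma closes up an open manifold at a variable scale $r\ell$. Its proof averages over the level sets of a cut-off function, so no transversality has to be verified.

\begin{lemma}\label{lem:double}
Let $K\subset U$ be compact, let $0<r\le1$, and let $X$ be a flat Riemannian $m$-manifold. Let $F:X\to M$ be a smooth map with image in $K$ and $|DF\,v|\ge r|v|/2$, and let $\xi$ be a smooth unit normal field of $F$ in $M$. Let $\ell:X\to(0,1]$ and $\psi:X\to[0,1]$ be smooth, where $\psi$ has compact support and attains the value $1$. Assume that
\[
r^{-1}|D^jF|+|D^j\ell|\le C_0\ell^{1-j},\qquad|D^j\xi|+|D^j\psi|\le C_0\ell^{-j}\qquad(j=1,2).
\]
Then there is $\Sigma\in\mathbf S^m(U)$ such that $[\Sigma]=2[F|_{\{\psi=1\}}]+\mathcal R$, where $\mathcal R\ge0$ and
\[
\int(1+|A|^p)\,d\mathcal R\le Cr^{m-p}\int_{\{\psi<1\}}\ell^{-p}\,dt.
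\]
The constant $C$ depends only on $C_0$, $K$, $U$, $M$, $m$ and $p$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta:[0,1]\to[0,1]$ with $\zeta=1$ on $[0,3/4]$ and $\zeta=0$ near $1$. We give $X\times(-1,1)$ the metric $dt^2+\ell^2ds^2$ and define
\[
\Phi(t,s)=\psi(t)-s^2,\qquad\widehat F(t,s)=\Pi\big(F(t)+\kappa rs\,\ell(t)\,\zeta(\psi(t))\,\xi(t)\big).
\]
Here $\kappa>0$ is a small constant, so that in particular $\widehat F$ maps into $U$. In the orthonormal frame $\partial_{t_i},\ell^{-1}\partial_s$ the connection coefficients are bounded by $C/\ell$. Hence
\begin{equation}\label{eq:hat}
|\nabla\widehat F|\le Cr,\qquad|\nabla^2\widehat F|\le\frac{Cr}\ell,\qquad\frac{2|s|}\ell\le|\nabla\Phi|\le\frac C\ell,\qquad|\nabla^2\Phi|\le\frac C{\ell^2}.
\end{equation}
By Sard's theorem, $\Sigma_c=\{\Phi=c\}$ is a smooth hypersurface for almost every $c\in(1/4,1/2)$. It is nonempty and compact.

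We claim that $|D\widehat F\,z|\ge r|z|/C$ for all $z\in T\Sigma_c$, once $\kappa$ is fixed small enough. Where $\psi\le3/4$ we have
\[
r^{-1}\partial_{t_i}\widehat F=r^{-1}\partial_{t_i}F+O(\kappa),\qquad(\kappa r\ell)^{-1}\partial_s\widehat F=\xi+O(\kappa).
\]
Since $\xi$ is a unit normal of $F$, the claim holds there for all vectors $z$. Where $\psi\ge3/4$, the hypersurface consists of the two graphs $s=\pm\sqrt{\psi-c}$, which satisfy $|Ds|\le C/\ell$. The tangent vector $z=(v,Ds\,v)$ has length at most $C|v|$, and $D\widehat F\,z=DF\,v+O(\kappa r|v|)$. The implied constants do not depend on $\kappa$, and the claim follows.

Thus $\widehat F|_{\Sigma_c}$ is an immersion whose area element is at most $Cr^m$ times that of $\Sigma_c$. The second fundamental form of $\Sigma_c$ in $X\times(-1,1)$ is bounded by $|\nabla^2\Phi|/|\nabla\Phi|$. By \eqref{eq:hat} and the claim, the second fundamental form of the immersion satisfies
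\[
1+|A|\le\frac{C}{r\ell^2|\nabla\Phi|}.
\]
Near $\{\psi=1\}$ we have $\widehat F(t,s)=F(t)$, so the part of $\Sigma_c$ over this set contributes $2[F|_{\{\psi=1\}}]$. Let $\mathcal R_c$ be the contribution of the rest. The coarea formula and \eqref{eq:hat} give
\begin{align*}
\int_{1/4}^{1/2}\!\int(1+|A|^p)\,d\mathcal R_c\,dc
&\le Cr^{m-p}\int_{\{\psi<1\}}\int_{-1}^1\ell^{-2p}|\nabla\Phi|^{1-p}\,\ell\,ds\,dt\\
&\le Cr^{m-p}\int_{\{\psi<1\}}\ell^{-p}\,dt\int_{-1}^1|s|^{1-p}\,ds.
\end{align*}
The last integral is finite since $p<2$. A suitable regular value $c$ gives the assertion.
\end{proof}

\subsection{Approximation of regular pairs}

\begin{proposition}\label{prop:regular}
For small $r$ there are $\Sigma_r\in\mathbf S^m(U)$ and $w_r>0$ such that $w_r[\Sigma_r]\xrightarrow{p}\mathcal G(\lambda_{\rho,\beta})$ as $r\to0$.
\end{proposition}

\begin{proof}
Take the complex of Proposition \ref{prop:complex}. Let $X$ be the union of the interiors of its cells and the relative interiors of its glued facets, the latter being identified in pairs. Then $X$ is a manifold with a local diffeomorphism to $\T^m\setminus S$. We pull back the flat metric and the functions $\ell$ and $\vartheta_\tau$ of Section \ref{sec:prelim}. Each glued facet has a neighborhood in $X$ which is a copy of $W_\tau$, and each free facet is adjacent to a copy of one half of $W_\tau$. By Lemma \ref{lem:wedges} these \emph{wedges} are disjoint. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$.

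\smallskip
\noindent{\em Step 1. Smoothing the creases.}
Let $(\sigma,g)$ and $(\sigma',g')$ be glued along $\tau$, with $s_\tau\ge0$ on $\sigma'$. On the corresponding wedge put
\[
G=g+\chi(\vartheta_\tau)(g'-g).
\]
On the remaining part of each cell let $G$ be the polynomial of that cell. This defines a smooth map $G:X\to\R^N$.

By Proposition \ref{prop:complex}(2), we have $|g'-g|\le C\eta r^2|s_\tau|\le C\eta r^2\ell$ on the wedge, and all derivatives of $g'-g$ are bounded by $C\eta r^2$. Hence on every cell $(\sigma,g)$,
\begin{equation}\label{eq:crease}
|D^j(G-g)|\le C\eta r^2\ell^{1-j}\qquad(0\le j\le3).
\end{equation}
By Proposition \ref{prop:complex}(1), the map $(G,r^{-1}DG)$ takes values in $\mathcal O$ for small $r$, and its oscillation on each cell is at most $Cr$. Also $|j_rG-j_rg|\le C\eta/\ell$, and the number of cells is at most $C/a$. Using \eqref{eq:ell}, Proposition \ref{prop:complex}(4) and Lemma \ref{lem:conv}(b), we obtain
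\begin{equation}\label{eq:G}
a\,(j_rG)_\#dt\xrightarrow{p}\lambda_{\rho,\beta}.
\end{equation}
The map $F=\Pi\circ G$ takes values in a fixed compact subset of $U$. It satisfies $|DF\,v|\ge r|v|/2$ and $|D^jF|\le Cr\ell^{1-j}$ for $j=1,2$.

\smallskip
\noindent{\em Step 2. A normal field.}
Let $\mathcal N(t)$ be the orthogonal projection onto the normal space of $F$ in $M$. It is a smooth function of $(G,r^{-1}DG)\in\mathcal O$. So $|D^j\mathcal N|\le C\ell^{-j}$ for $j=1,2$, by \eqref{eq:crease}, and $\mathcal N$ oscillates by at most $Cr$ on two glued cells.

For each cell $\Delta$ choose a unit normal $\xi_\Delta$ at its barycenter. If $n-m=1$, we first replace each cell by two copies, one for each unit normal. Over each glued facet we then glue the copies whose normals are $Cr$-close, and we replace $a$ by $a/2$. All previous statements are preserved.

For glued cells $\Delta,\Delta'$ there is now a smooth path $\alpha:[0,1]\to\R^N$ from $\xi_\Delta$ to $\xi_{\Delta'}$, with $\|\alpha\|_{C^2}\le C$, which stays within $Cr$ of the unit normal sphere at the barycenter of $\Delta$. If $n-m=1$ we take a segment. Otherwise we take an arc of a great circle and add a linear correction of size at most $Cr$. Put $\widetilde\xi=\alpha(\chi(\vartheta_\tau))$ on the wedge between $\Delta$ and $\Delta'$, where $s_\tau\ge0$ on $\Delta'$, and put $\widetilde\xi=\xi_\Delta$ on the remaining part of each cell $\Delta$. For small $r$ we have $|\mathcal N\widetilde\xi|\ge1/2$. Therefore $\xi=\mathcal N\widetilde\xi/|\mathcal N\widetilde\xi|$ is a smooth unit normal field with $|D^j\xi|\le C\ell^{-j}$ for $j=1,2$.

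\smallskip
\noindent{\em Step 3. Cutting and doubling.}
For small $\delta>0$ put $\psi=\chi(\ell/\delta)\,\chi(|\vartheta_\tau|)$ on the wedges of the free facets, and $\psi=\chi(\ell/\delta)$ elsewhere. This function is smooth and vanishes near the skeleton and near the free facets, so it has compact support in $X$. It satisfies $|D^j\psi|\le C\ell^{-j}$ for $j=1,2$, with $C$ independent of $\delta$. By \eqref{eq:ell} and Proposition \ref{prop:complex}(3),
\begin{equation}\label{eq:bad}
a\int_{\{\psi<1\}}\ell^{-p}\,dt\le C\int_{\T^m\cap\{\ell<\delta\}}\ell^{-p}\,dt+Ca\,n_{\rm free}\lesssim\frac{r^2}\eta,
\end{equation}
if $\delta$ is chosen small depending on $r$.

Let $\Sigma_r$ and $\mathcal R$ be given by Lemma \ref{lem:double}, and put $w_r=\frac12ar^{-m}$. The area element of $F$ is $r^mJ(G,r^{-1}DG)\,dt$, so
\[
w_r[\Sigma_r]=\mathcal G\big(a\,(j_rG)_\#(dt\llcorner\{\psi=1\})\big)+w_r\mathcal R.
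\]
Since $|j_rG|\le C/\ell$, the first term converges to $\mathcal G(\lambda_{\rho,\beta})$ by \eqref{eq:G}, \eqref{eq:bad} and Lemma \ref{lem:conv}(c). For the second term, Lemma \ref{lem:double} and \eqref{eq:bad} give
\[
w_r\int(1+|A|^p)\,d\mathcal R\lesssim r^{-p}\,\frac{r^2}\eta=r^{1-p/2}.
\]
As $p<2$, the left-hand side tends to zero.
\end{proof}

\section{The approximation theorem}\label{sec:approx}

\subsection{The range \texorpdfstring{$p<2$}{p<2}}

It remains to make the immersions connected.

\begin{lemma}\label{lem:connected}
For every $\Sigma\in\mathbf S^m(U)$ there are connected $\Sigma_k\in\mathbf S^m(U)$ such that $k^{-1}[\Sigma_k]\xrightarrow{p}[\Sigma]$.
\end{lemma}

\begin{proof}
Fix a smooth immersed curve $(\varrho,h):\R\to[1/2,\infty)\times\R$ with $(\varrho,h)(s)=(|s|,0)$ for $|s|\ge1$. The immersion $(z,s)\mapsto(\varrho(s)z,h(s))$ of $\mathbb S^{m-1}\times\R$ into $\R^{m+1}$ joins two copies of $\R^m\setminus B_1$. If two immersed manifolds share an embedded disk, we can insert this neck at scale $\delta$ in a chart in which the disk is flat. On the parts removed and added, the integral of $1+|A|^p$ is $O(\delta^{m-p})$, which tends to zero with $\delta$.

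Since $U$ is connected, we can join the components of $\Sigma$ by thin tubes along arcs in $U$. This gives a fixed connected $\Sigma'\in\mathbf S^m(U)$ which shares an embedded disk with each component of $\Sigma$. Now attach $k$ copies of each component to $\Sigma'$ by necks at distinct points, with total error at most $1$. The resulting $\Sigma_k$ is connected, and $k^{-1}[\Sigma_k]\xrightarrow{p}[\Sigma]$ by Lemma \ref{lem:conv}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\mathcal C$ be the closure, for the metric of Lemma \ref{lem:conv}(a), of the set of measures $w[\Sigma]$ with $w>0$ and $\Sigma\in\mathbf S^m(U)$ connected. By Lemma \ref{lem:connected} and Proposition \ref{prop:regular}, $\mathcal C$ contains $\mathcal G(\lambda_{\rho,\beta})$ for every regular pair. By Lemmas \ref{lem:lift} and \ref{lem:reg} and the continuity of $\mathcal G$, it contains $\mathcal G([\mu,Q])=[V,A]$.
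\end{proof}

\subsection{The range \texorpdfstring{$p\ge2$}{p>=2}}

Closed immersions also satisfy identities which are quadratic in $A$. These pass to the limit in \eqref{eq:strong} when $p\ge2$, but they do not follow from \eqref{eq:cv}.

\begin{proposition}\label{prop:sharp}
Let $2\le m<n$. There is a curvature varifold $(V,A)$ in $\R^n$ with $|A|\le\sqrt m$ such that, for every $p\ge2$, no sequence of weighted closed immersions satisfies \eqref{eq:strong}.
\end{proposition}

\begin{proof}
Fix a unit vector $e\in\R^{m+1}\subset\R^n$. With $H=\tr A$, put
\[
\Psi(P,A)=\langle H,e\rangle^2-|\langle A,e\rangle|^2-\langle H,A(Pe,Pe)\rangle+|A(Pe,\cdot)|^2.
\]
On a closed immersion let $h=\langle x,e\rangle$. By the Gauss equation,
\[
\Psi=(\Delta h)^2-|\nabla^2h|^2-\mathrm{Ric}(\nabla h,\nabla h),
\]
so $\int_\Sigma\Psi\,d\mathcal H^m=0$ by Bochner's formula. It suffices to find $(V,A)$ with $\int\Psi\,dV\ne0$.

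Let $D=B_\delta(e)\cup B_\delta(-e)\subset\R^{m+1}$ with $\delta$ small, and let $V$ be the superposition of the unit spheres in $\R^{m+1}$ with centers in $D$. Thus $V$ is the image of the measure $1_D(x-\nu)\,dx\,d\nu$ on $\R^{m+1}\times\mathbb S^m$ under $(x,\nu)\mapsto(x,\nu^\perp)$. For $x-\nu\in D$ define
\[
A(x,\nu^\perp)=\begin{cases}-\langle\cdot,\cdot\rangle\,\nu&\text{if }x+\nu\notin D,\\ 0&\text{if }x+\nu\in D.\end{cases}
\]
This is the average of the second fundamental forms of the spheres of the family through $(x,\nu^\perp)$. Since \eqref{eq:DA} is affine in $A$, the pair $(V,A)$ satisfies \eqref{eq:cv}.

On a unit sphere we have $\Psi=(m-1)\big((m+1)\langle\nu,e\rangle^2-1\big)$, which has integral zero. Consequently
\[
\int\Psi\,dV=-(m-1)\int_{\mathbb S^m}\big((m+1)\langle\nu,e\rangle^2-1\big)\,\mathcal L^{m+1}\big((D+\nu)\cap(D-\nu)\big)\,d\nu.
\]
The intersection has positive measure exactly when $\nu$ is within $\delta$ of $e$ or $-e$. For small $\delta$ the first factor is positive there, so $\int\Psi\,dV<0$.
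\end{proof}

\section{Zero curvature and area bounds}\label{sec:zero}

On a closed manifold $M$, let $V_M$ be the probability measure on $G_m(M)$ given by the normalized volume of $M$ and the invariant probability measures on the fibers. The following elementary fact is a form of Liouville's theorem.

\begin{lemma}\label{lem:liouville}
The pair $(V_M,0)$ is a curvature varifold.
\end{lemma}

\begin{proof}
Suppose first that $P\phi(x,P)=0$ everywhere. Differentiating this relation shows that the two terms in \eqref{eq:DA} cancel. By linearity we may therefore assume that $\phi(x,P)\in P$.

For $v\in T_xM$, let $\nabla_v\phi$ be the covariant derivative of $\phi$ along a curve in $M$ with velocity $v$, where $P$ is moved by parallel transport. If $v\in P$ and $A=0$, the velocity of $P$ in $G(m,N)$ is $B_v+B_v^T$. Hence $\mathcal D_0\phi=\sum_{k=1}^m\langle\nabla_{e_k}\phi,e_k\rangle$. Since $\nabla_v\phi\in P$ for every $v\in T_xM$, the sum may be extended over an orthonormal basis of $T_xM$, which we can choose independently of $P$. Parallel transport preserves the measures on the fibers. So the fiber average of $\mathcal D_0\phi$ is the divergence of the fiber average of $\phi$, and its integral over $M$ vanishes.
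\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $p_j=2-1/j$. Apply Theorem \ref{thm:approx} to $(V_M,0)$ with $U=M$ and exponent $p_j$. Testing with $\Psi=1$ shows that the weights may be replaced by the reciprocals of the areas. We can thus choose a connected $\Sigma_j\in\mathbf S^m(M)$ with
\[
\Big(\frac1{|\Sigma_j|}\int_{\Sigma_j}|A|^{p_j}\,d\mathcal H^m\Big)^{1/p_j}<\frac1j,
\]
whose normalized varifold is within $1/j$ of $V_M$ in a fixed metric for weak convergence. Given $p<2$, we have $p\le p_j$ for large $j$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $(V,0)$ be a curvature varifold with $\spt\|V\|\subset K$, and let $U\supset K$ be open. Choose a component $U_0$ of $U$ which meets $\spt\|V\|$. The restriction of $V$ to $G_m(U_0)$ has compact support and satisfies \eqref{eq:cv}, as one sees by multiplying $\phi$ with a cut-off function that is locally constant near $\spt\|V\|$. Theorem \ref{thm:approx} gives $\Sigma_j\in\mathbf S^m(U_0)$ such that $w_j|\Sigma_j|$ has a positive limit and $w_j\int_{\Sigma_j}|A|^p\,d\mathcal H^m\to0$. So \eqref{eq:bound} fails in $U$.

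The converse is the argument of \cite{Mon14,KZ26}. If \eqref{eq:bound} fails in every neighborhood of $K$, there are closed immersions $\Sigma_j$ within distance $1/j$ of $K$ such that $|\Sigma_j|^{-1}\int_{\Sigma_j}|A|^p\,d\mathcal H^m\to0$. A subsequence of the normalized varifolds $V_j$ converges to a probability measure $V$ with $\spt\|V\|\subset K$. For each test map $\phi$, the curvature identity on $\Sigma_j$ and H\"older's inequality give
\[
\Big|\int\mathcal D_0\phi\,dV_j\Big|\le\frac{C(\phi)}{|\Sigma_j|}\int_{\Sigma_j}|A|\,d\mathcal H^m\to0.
\]
Hence $(V,0)$ is a curvature varifold.
\end{proof}

\end{document}
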